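\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\spnewtheorem{observation}{Observation}{\bfseries}{\rmfamily}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title{Covering Convex Polygons by $k$ Congruent Disks Is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the $k$-center problem for a convex polygon, in which a convex polygon with $n$ vertices,
including its interior, is to be covered by $k$ congruent disks that are as small as possible. For
$k=2$ the problem can be solved in $O(n\log n)$ time. We prove that it is NP-hard when $k$ is part
of the input, and W[1]-hard with respect to $k$. Under the Exponential Time Hypothesis it requires
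$n^{\Omega(k)}$ time, which is tight. Covering one convex polygon is thus harder than covering $n$
arbitrary points, for which $n^{O(\sqrt{k})}$ time suffices.
\end{abstract}

\section{Introduction}
How small can $k$ congruent disks be if together they must contain a given region? In facility
location this is the continuous $k$-center problem: the disks are the ranges of $k$ stations, and
every point of the region must be served. In discrete geometry it is the classical circle covering
problem, which has been solved for squares, rectangles and circles only in special
cases~\cite{FejesToth,HeppesMelissen}.

For $n$ points in the plane the complexity of the problem is well understood. It is
NP-hard~\cite{Fowler,MegiddoSupowit} and can be solved in $n^{O(\sqrt k)}$
time~\cite{AgarwalProcopiuc,Hwang}. Blank et~al.~\cite{Blank} recently proved that this exponent is
optimal under the Exponential Time Hypothesis (ETH). Two centers can be found in $O(n\log n)$
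time~\cite{Cho}. If the points are in convex position, the problem is solvable in polynomial time
for all $k$~\cite{ChoiLeeAhn}.

In this paper the region is a convex polygon $P$ with $n$ vertices. Projecting the centers onto $P$
does no harm, so this is also the geodesic $k$-center problem in a convex polygon.

\paragraph{Previous works.}
The case $k=2$ was treated by Shin et~al.~\cite{Shin} and by Kim and Shin~\cite{KimShin}. Choi, Jeong
and Ahn~\cite{ChoiJeongAhn} solved it in $O(n\log n)$ time and asked for a superlinear lower bound.
Their algorithm rests on the fact that two disks cover $P$ as soon as they cover its boundary, which
fails for more disks. For larger $k$, work on convex polygons has concentrated on heuristics,
approximation algorithms, and centers restricted to the boundary~\cite{Basappa,Das,Gul}.

The known hardness proofs for covering a polygon need it to be far from convex. Vigan~\cite{Vigan}
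proved NP-hardness for geodesic disks in polygons with holes. Feng and Yu~\cite{FengYu} proved
hardness of approximation for Euclidean disks and a simple polygon that follows a drawing of a planar
graph. Abrahamsen and Stade~\cite{AbrahamsenStade} proved NP-hardness of covering a simple polygon by
pieces that fit in a unit square. We know of no earlier hardness result for congruent disks and a
convex polygon.

\paragraph{Our results.}
We show that it is NP-hard to decide whether $k$ disks of a given radius cover a convex polygon, and
that the problem is W[1]-hard with respect to $k$. Under ETH no algorithm runs in
$f(k)\,n^{o(k)}$ time, for any function $f$. Quantifier elimination gives an $(n+k)^{O(k)}$-time
algorithm, so the optimal exponent is $\Theta(k)$ (Theorem~\ref{thm:main}). These bounds omit factors
polynomial in the bit length of the coordinates. In particular, neither the polynomial bound for
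points in convex position nor the $n^{O(\sqrt k)}$ bound for arbitrary points extends to convex
polygons. We also obtain an unconditional $\Omega(n\log n)$ lower bound for $k=21$
(Theorem~\ref{thm:nlogn}).

\paragraph{Sketch of our reduction.}
We reduce from the problem of choosing one integer from each of $M$ sets so that the sum is zero,
and we use only $k=6M+3$ disks. A convex polygon has no walls to hold the disks in place, so the
disks have to hold one another.

In Section~\ref{sec:rigid} we show that a certain long hexagon has exactly one cover by $k$ unit
disks, a zigzag of two rows, and that slightly larger disks must stay close to it. In
Section~\ref{sec:flex} we view this cover as a framework of cables, bend the upper side of the
hexagon, and find that the cover then has one free infinitesimal motion in each group of six disks.
In Section~\ref{sec:reduction} we cut each new corner by a bundle of nearly parallel lines, one for
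each integer of a set. Two consecutive disks must meet on one of these lines, and this selects an
integer. The framework has a two-dimensional space of equilibrium stresses. One stress forces each
free motion to take the value selected at its corner, and the other forces these values to add up to
zero.

Several tools come from earlier work. Frameworks were used to optimize circle coverings by Tarnai
and G\'asp\'ar~\cite{Tarnai}. The stress energy and the second-order test are those of
Connelly~\cite{Connelly} and Connelly and Whiteley~\cite{ConnellyWhiteley}. Our description of the
motions uses the familiar tracks of parallel edges in a rhombic tiling~\cite{KenyonSchlenker}. Sums
are also encoded by tiny displacements of disks in~\cite{Blank}, where isolated anchor points hold
the disks in place.

\section{Preliminaries}\label{sec:prelim}
An instance of \textsc{$M$-Sum} consists of nonempty sets $I_0,\dots,I_{M-1}$ of integers in
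$[-N,N]$, where $M,N\ge1$. A \emph{solution} is a choice of $\alpha_m\in I_m$ with
$\sum_m\alpha_m=0$. We put $k=6M+3$ and $\Xi=2NM^M$. By $\Ot(t)$ we denote a quantity of absolute
value at most $\Xi^{O(1)}t$, with an absolute constant in the exponent. Disks are closed. We write
$x(p)$ for the abscissa of a point $p$, and $x(A)$ for that of the center of a disk $A$.

\paragraph{The hexagon.}
Let $s_1=\sqrt{0.51}$, $s_2=\sqrt{0.91}$, and
\[
d=\tfrac{s_1+s_2-1}{2}=0.33404\ldots,\quad a=\sqrt{1-d^2}=0.94255\ldots,\quad
w=1+3d=2.00212\ldots
\]
Let $L=6Ma$. A prime on a point denotes its mirror image in the line $x=L/2$. The unit circle
centered at $c_{-1}=(-0.7,s_1)$ passes through the origin, through $U=(-1.4,0)$, and through
$h=(-1,1+2d)$. The line through $h$ with slope $0.7/s_1+0.6/s_2$ meets this circle again at $W$ and
meets the line $y=w$ at $V$, where
\[
W=(-1.68816\ldots,\,0.56071\ldots),\qquad V=(-0.79241\ldots,\,w).
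\]
Let $P_0$ be the convex hexagon $UU'W'V'VW$. See Fig.~\ref{fig:hexagon}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,every node/.style={font=\scriptsize}]
\filldraw[fill=gray!20,thick] (-1.4,0)--(7.055,0)--(7.343,0.561)--(6.448,2.002)
 --(-0.792,2.002)--(-1.688,0.561)--cycle;
\foreach \i in {0,2,4,6}{\draw[gray] (0.94256*\i,1.668) circle (1);
 \fill (0.94256*\i,1.668) circle (1pt) node[below]{$c_{\i}$};
 \fill (0.94256*\i,0) circle (1pt) node[below]{$p_{\i}$};}
\foreach \i in {1,3,5}{\draw[gray] (0.94256*\i,0.334) circle (1);
 \fill (0.94256*\i,0.334) circle (1pt) node[above]{$c_{\i}$};
 \fill (0.94256*\i,2.002) circle (1pt) node[above]{$p_{\i}$};
 \fill (0.94256*\i,1.334) circle (1pt) node[below]{$q_{\i}$};}
\foreach \i in {2,4}{\fill (0.94256*\i,0.668) circle (1pt) node[above]{$q_{\i}$};}
\draw[gray] (-0.7,0.714) circle (1) (6.355,0.714) circle (1);
\fill (-0.7,0.714) circle (1pt) node[below]{$c_{-1}$};
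\fill (6.355,0.714) circle (1pt) node[below]{$c_{7}$};
\fill (-1,1.668) circle (1pt) node[above left]{$h$};
\node[below left] at (-1.4,0){$U$};\node[left] at (-1.688,0.561){$W$};
\node[above] at (-0.792,2.002){$V$};
\end{tikzpicture}
\caption{The hexagon $P_0$ and its standard cover for $M=1$.}\label{fig:hexagon}
\end{figure}

The \emph{standard cover} consists of the $k$ unit disks centered at $c_{-1},c_0,\dots,c_{6M+1}$,
where $c_{6M+1}=c_{-1}'$ and, for $0\le i\le 6M$,
\[
\begin{array}{llll}
c_i=(ia,\,1+2d),\quad& p_i=(ia,\,0),\quad& q_i=(ia,\,2d)\quad&\text{if $i$ is even,}\\
c_i=(ia,\,d),& p_i=(ia,\,w),& q_i=(ia,\,1+d)&\text{if $i$ is odd.}
\end{array}
\]

\paragraph{Cables.}
The \emph{joints} are the points $p_i$, the points $q_i$ with $6\nmid i$, and $h,U,W,h',U',W'$.
Centers and joints are \emph{nodes}. A \emph{cable} is a pair $e=(c,j)$ of a center and a joint at
distance $1$, and $n_e=j-c$. Thus $p_i$ has cables to $c_{i\pm1}$, and $q_i$ has cables to
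$c_{i\pm1}$ and $c_i$. The joint $h$ has cables to $c_{-1}$ and $c_0$, and each of $U,W$ has one to
$c_{-1}$. The right end is symmetric. A joint lies in no other disk of the standard cover.

A \emph{displacement} $\delta$ assigns a vector $\delta(v)=(\delta^x(v),\delta^y(v))$ to each node
$v$. We write $\|\delta\|=\max_v|\delta(v)|$, and $\delta_e=\delta(j)-\delta(c)$ for $e=(c,j)$.
After the displacement, the squared length of $e$ is
\begin{equation}\label{eq:length}
1+2\,n_e\cdot\delta_e+|\delta_e|^2 .
\end{equation}

\paragraph{Stresses.}
For $\rho\in[0,\frac12]$ let $\tau_b=1+2\rho$, $\tau_t=2+2\rho$ and $S=\tau_b+\tau_t$. Define
\[
\begin{array}{c|cccccc}
i \bmod 6&0&1&2&3&4&5\\\hline
\lambda_i&0&\;1+\rho\;&\rho&1&\rho&\;1+\rho\;\\
\mu_i&\;1+2\rho\;&1+\rho&\;1+\rho\;&\;1+2\rho\;&\;1+\rho\;&1+\rho
\end{array}
\]
so that $\lambda_i+\mu_i$ is $\tau_b$ for even $i$ and $\tau_t$ for odd $i$. We give each cable a
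weight $\omega^\rho_e$. Among the cables at $c_0,\dots,c_{6M}$, the cables $(c_{i\pm1},p_i)$ have
weight $\mu_i$, the cables $(c_{i\pm1},q_i)$ have weight $\lambda_i$, and $(c_i,q_i)$ has weight
$2d\lambda_i$. At the left end, the cables $(c_0,h)$, $(c_{-1},h)$ and $(c_{-1},p_0)$ have weights
\[
a\tau_t,\qquad as\tau_t/2,\qquad a\tau_b/0.7,\qquad\text{where } s=2s_1/(0.7s_2+0.3s_1).
\]
The weights $\omega_U^\rho,\omega_W^\rho$ of the cables to $U$ and $W$ are determined by requiring
$\sum\omega_e^\rho n_e=0$ over the four cables at $c_{-1}$. The value of $s$ makes $\omega_W^0$
exactly zero, and solving the two equations gives
\[
\omega_U^\rho=a\,(0.734\ldots-1.206\ldots\rho),\qquad \omega_W^\rho=2.387\ldots a\rho .
\]
The right end is symmetric. All weights are nonnegative and affine in $\rho$. For $\rho=\frac14$
they are bounded below by a positive constant. For a joint $j$ let $f_j=\sum\omega_e^\rho n_e$,
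summed over the cables at $j$.

\begin{lemma}\label{lem:stress}
The vector $f_h$ is normal to the edge $WV$, and $f_{h'}$ is normal to $W'V'$. If $\delta^y(p_i)=0$
for all even $i$, then
\[
\sum_e\omega^\rho_e\,n_e\cdot\delta_e=2d\sum_{i\text{ odd}}\mu_i\,\delta^y(p_i)
+\sum_{j\in\{h,U,W,h',U',W'\}}f_j\cdot\delta(j).
\]
\end{lemma}
\begin{proof}
We have $f_h=\frac12a\tau_t(-2-0.3s,\;s s_2)$, and $(2+0.3s)/(ss_2)$ is the slope of $WV$. For the
identity, collect the coefficient of $\delta(v)$ at each node $v$. At $c_i$ with $0<i<6M$ it
vanishes because $\lambda_{i-1}+\mu_{i-1}=\lambda_{i+1}+\mu_{i+1}$ and
$\lambda_{i-1}+2\lambda_i+\lambda_{i+1}=\mu_{i-1}+\mu_{i+1}$. It vanishes at $c_0$ because
$\lambda_1=\mu_1=\tau_t/2$, and at $c_{-1}$ by definition; the right end is symmetric. Finally,
$f_{q_i}=0$, the vector $f_{p_i}$ is vertical for every $i$, and $f_{p_i}=(0,2d\mu_i)$ for odd $i$.
\qed
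\end{proof}

\section{Covers of the Hexagon}\label{sec:rigid}
In this section we prove that $k$ disks of radius close to $1$ can cover $P_0$ only by staying close
to the standard cover. Let $\varphi(t)=\sqrt{1-t^2}$ and $\ell=6-6a=0.3446\ldots$

\subsection{An inequality for two rows}
Call one of the lines $y=0$ and $y=w$ the \emph{near} line and the other the \emph{far} line. A
\emph{chain} is a sequence $A_1,\dots,A_m$ of unit disks with $x(A_1)\le\dots\le x(A_m)$ in which
consecutive disks have a common point on the near line. The pair $(A_j,A_{j+1})$ is a \emph{link} of
length $\pi_j=x(A_{j+1})-x(A_j)\le2$. It is \emph{long} if $\pi_j>1.82$ and \emph{short} otherwise.
The \emph{notch} of a long link is the extreme point of $A_j\cap A_{j+1}$ in the direction of the
far line. Since $\pi_j>1$, the notch lies on both circles. It lies on the near line or between the
two lines.

\begin{observation}\label{obs:notch}
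(a) The abscissa of the notch of link $j$ lies in $[x(A_{j+1})-1,\,x(A_j)+1]$. Hence the notches of
two long links are more than $1.64$ apart horizontally, and a unit disk contains at most two notches.

(b) Suppose that the chain is part of a finite cover of $P_0$ by disks. Then a notch with abscissa
strictly between $x(V)$ and $x(V')$ lies in a third disk of the cover. Indeed, on the bisector of the
two centers, the points just beyond the notch belong to $P_0$ and to neither disk of the link.
\end{observation}

Let $\cB$ be a set of further unit disks, each meeting the far line in a chord of length $\len(B)$.
A long link is \emph{lost} if its notch lies neither in a third disk of the chain nor in a disk of
$\cB$.

\begin{lemma}\label{lem:row}
If $\nu$ links are lost, then
\begin{equation}\label{eq:row}
2\bigl(x(A_m)-x(A_1)\bigr)+\sum_{B\in\cB}\len(B)\le(6a-2)(m-1)+2|\cB|+\ell\nu .
\end{equation}
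Suppose further that $\nu=0$, $|\cB|=m-1\ge1$, and the two sides differ by at most $\theta<0.01$.
Then the following holds up to errors $O(\sqrt\theta)$. Each link has length $2a$. Each center lies
inside the strip at distance $d$ from the line that its disk meets. The centers of $\cB$ have the
same abscissas as the midpoints of the links.
\end{lemma}
\begin{proof}
Let the \emph{loss} of link $j$ be $4-2\pi_j$, and let that of $B\in\cB$ be $2-\len(B)$. Losses are
nonnegative. Inequality~\eqref{eq:row} says that the total loss pays $\ell$ for every link that is
not lost.

A short link has loss at least $0.36>\ell+0.01$ and pays for itself. Suppose that the notch of a
long link $j$ lies in a third disk $A_l$, say with $l>j+1$. Then $x(A_l)\le x(A_j)+2$, so
$\pi_{j+1}<0.18$. Link $j+1$ thus has loss greater than $3.64>3\ell+0.01$, and it pays for itself
and for both of its neighbors.

Assign each remaining link that is not lost to a disk $B\in\cB$ containing its notch. Let the notch
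be at distance $2y$ from the near line. Let the center of $B$ be at signed distance $y'$ from the far
line, positive towards the strip, and at horizontal distance $\Delta$ from the notch. Then
$2y+y'\ge w-\varphi(\Delta)\ge3d$. The two disks of the link have two common points at distance at
least $2y$, so their centers are at most $2\varphi(y)$ apart. By concavity of $\varphi$,
\begin{equation}\label{eq:jensen}
2\pi_j+\len(B)\le4\varphi(y)+2\varphi(y')\le6\varphi\Bigl(\frac{2y+y'}3\Bigr)
\le6\varphi\Bigl(\frac{w-\varphi(\Delta)}3\Bigr)\le6a .
\end{equation}
So the link and $B$ together lose at least $\ell$. At most two links are assigned to $B$. If there
are two, then one of them has $\Delta>0.82$ by Observation~\ref{obs:notch}(a). For that link the
fourth expression in~\eqref{eq:jensen} is less than $5.275$, so the loss exceeds
$0.725>2\ell+0.01$. This proves~\eqref{eq:row}.

Under the further assumptions no link is short and no disk receives two links. The assignment is
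therefore a bijection, and every step of~\eqref{eq:jensen} is tight up to $\theta$. Since
$\varphi''\le-1$, the numbers $y-d$, $y'-d$, $\Delta$ and $\pi_j-2a$ are $O(\sqrt\theta)$. The
distance between the centers of a link exceeds $\pi_j$ by $O(\theta)$, so their heights differ by
$O(\sqrt\theta)$. Hence, up to $O(\sqrt\theta)$, the notch is at distance $d$ from their midpoint in
the vertical direction. The claims follow. \qed
\end{proof}

If the two lines are at distance $w-\eta$ for a small $\eta\ge0$, only the last step
of~\eqref{eq:jensen} changes, by $O(\eta)$. The lemma then holds with $O(m\eta)$ added to the right
side of~\eqref{eq:row} and to $\theta$.

\subsection{Uniqueness of the cover}
\begin{theorem}\label{thm:rigid}
Let $\eta\ge0$, with $k\eta$ below a suitable absolute constant. If $k$ disks of radius $1+\eta$
cover $P_0$, then they can be numbered so that the center of disk $i$ is within $O(k^2\sqrt\eta)$ of
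$c_i$ for $-1\le i\le6M+1$.
\end{theorem}
\begin{proof}
Scale so that the disks are unit disks. This changes each inequality below by $O(k\eta)$. The
numerical comparisons have room to spare, so we suppress these terms until the last step. We define
quantities for the left end. Primed quantities are defined in the same way after reflecting the
cover in $x=L/2$.

\smallskip\noindent\emph{The rows.}
Choose disks $T\ni W$ and $T'\ni W'$, and call the other $6M+1$ disks \emph{ordinary}. We have
$x(T)\le-0.688$. All points of $T$ are within distance $2$ of $W$. So their abscissas are at most
$0.312$, at most $0.232$ on the line $y=0$, and less than $-0.3$ on the line $y=w$. Since $w>2$, no
disk meets both lines.

Let $b\le0.232$ be the largest abscissa of a point of $T$ on the bottom edge, or $b=-1.4$ if $T$
misses that edge. Let $t=x(V)$ if $T$ misses the top edge, and $t=-0.3$ otherwise. In the latter
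case $b=-1.4$. The ordinary disks cover the segments $[t,L-t']\times\{w\}$ and
$[b,L-b']\times\{0\}$. Take an inclusion-minimal cover of each segment by ordinary disks, and sort it
by abscissa. We obtain two disjoint chains, the \emph{top row} $A_1,A_2,\dots$ and the \emph{bottom
row} $B_1,B_2,\dots$, with $x(A_1)\le t+1$ and $x(B_1)\le b+1$. Let their sizes be
$3M+1+\Delta_t$ and $3M+\Delta_b$. The remaining $\Delta_s\ge0$ ordinary disks are \emph{spare}. Then
$\Delta_t+\Delta_b+\Delta_s=0$.

We apply Lemma~\ref{lem:row} twice. Each time, one row is $\cB$ and the other, possibly extended by
$T$ or $T'$, is the chain. Put $z=x(V)$ if $T$ is in the chain, and $z=0.312$ otherwise. By
Observation~\ref{obs:notch}(b), the notch of a lost link lies in a spare disk, or has abscissa at
most $z$, or has abscissa at least $L-z'$. At most $2\Delta_s$ links are of the first kind. Let
$\nu_L$ count those of the second kind, and let $x_1$ be the abscissa of the first disk of the chain.
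If $\nu_L\ge1$, then $x_1\le z+1-1.82\,\nu_L$ by Observation~\ref{obs:notch}(a). Hence
\begin{equation}\label{eq:marginal}
\nu_L\ge1\quad\Longrightarrow\quad 2x_1+\ell\nu_L\le2z-1.29 .
\end{equation}

\smallskip\noindent\emph{The top row as the chain.}
The chords of the bottom row have total length at least $L-b-b'$. Since $3M(6a-2)+6M=3L$,
Lemma~\ref{lem:row} gives
\begin{equation}\label{eq:top}
(6a-4)\Delta_b+(6a-2-2\ell)\Delta_s\le\Phi+\Phi',\qquad \Phi:=2x(A_1)+\ell\nu_L+b .
\end{equation}
If $\nu_L=0$, then $\Phi\le2(t+1)+b<0.65$. If $\nu_L\ge1$, then $\Phi<-0.4$ by~\eqref{eq:marginal}.

\smallskip\noindent\emph{The bottom row as the chain.}
Call the left end \emph{regular} if $x(B_1)>0.21$. In that case $b>-0.79$. So $T$ and $B_1$ share
the point $(b,0)$, we have $t=x(V)$, and we put $T$ in front of the chain. We treat the right end in
the same way. The chords of the top row have total length at least $L-t-t'$, and
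Lemma~\ref{lem:row} gives
\begin{equation}\label{eq:bottom}
-(6a-4)\Delta_b+(2-2\ell)\Delta_s\le\Theta+\Theta',
\end{equation}
where $\Theta=2x_1+\ell\nu_L+t+3a$ at a regular end, and $\Theta=2x_1+\ell\nu_L+t+2-3a$ otherwise.
We bound $\Theta$ with the help of~\eqref{eq:marginal}.
\begin{itemize}
\item At a regular end, $\Theta\le-1.376-0.792+3a<0.66$.
\item At an irregular end with $t=x(V)$, we have $\Theta\le0.42-0.792+2-3a<-1$.
\item At an irregular end with $t=-0.3$, we have $x_1\le-0.4$, and
$\Theta\le-0.66-0.3+2-3a<-1$.
\end{itemize}

\smallskip\noindent\emph{Counting.}
Adding~\eqref{eq:top} and~\eqref{eq:bottom} gives $4.27\Delta_s\le2.62$, so $\Delta_s=0$. Then
$1.65\,|\Delta_b|\le1.32$, so $\Delta_b=\Delta_t=0$. Now~\eqref{eq:bottom} reads
$\Theta+\Theta'\ge0$, and therefore both ends are regular.

\smallskip\noindent\emph{The ends.}
By regularity the bottom row lies in the halfplane $x>-0.79$, so it avoids $U$ and the edge $WV$.
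The top row also avoids $U$. Hence $U\in T$. Let $h^*\ne V$ be the last point of $T$ on the edge
from $W$ to $V$. The points beyond $h^*$ are covered by the top row, so $x(A_1)\le x(h^*)+1$.

Let $\delta$ move $c_{-1}$ to the center of $T$, $p_0$ to $(b,0)$, and $h$ to $h^*$, and let it fix
$U$. The cables from $c_{-1}$ to $U$, $p_0$ and $h$ then have length at most $1$. Sum over these
three cables with the weights $\omega^0$. We have $\sum\omega_e^0n_e=0$, and $f_h$ is normal to
$\delta(h)$. With~\eqref{eq:length} this gives
\[
a\bigl(b+2(x(h^*)+1)\bigr)=\sum\omega_e^0\,n_e\cdot\delta_e\le-\frac12\sum\omega_e^0|\delta_e|^2 .
\]
So in~\eqref{eq:top} either $\Phi<-0.4$, or $\nu_L=0$ and
$\Phi\le-\frac1{2a}\sum\omega_e^0|\delta_e|^2$. The same holds for $\Phi'$. On the other hand,
$\Phi+\Phi'\ge0$ by~\eqref{eq:top}.

We now restore the error terms. Both $\Phi$ and $\Phi'$ are $O(k\eta)$ in absolute value. No link of
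the top row is lost, and~\eqref{eq:row} is tight for the top row up to $O(k\eta)$. The three vectors
$\delta_e$ are $O(\sqrt{k\eta})$. So $T$ is within $O(\sqrt{k\eta})$ of its standard position, and
$b$ and $x(A_1)=(\Phi-b)/2$ are $O(\sqrt{k\eta})$. The same applies to $T'$. The second part of
Lemma~\ref{lem:row} now locates all other centers, with an error of $O(\sqrt{k\eta})$ per link. \qed
\end{proof}

\section{Motions of the Standard Cover}\label{sec:flex}
A displacement is \emph{admissible} if it fixes $U,W,U',W'$, moves every $p_i$ horizontally, and
moves $h$ and $h'$ along their edges. Let $R$ be the linear map that sends an admissible displacement
$\delta$ to the vector $(n_e\cdot\delta_e)_e$. A \emph{flex} is an element of its kernel.

\subsection{Characterizations}
For $0\le m<M$, \emph{block} $m$ consists of the nodes with indices from $6m$ to $6m+6$ and the
cables among them. Inside a block we subtract $6m$ from all indices. Let $g=(0,1)$ and
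$u_i=(a,-(-1)^id)$ for $-1\le i\le6$. Then
\begin{equation}\label{eq:tracks}
\begin{aligned}
c_1&=p_0+u_{-1},& c_{i+1}&=c_i+u_i-(-1)^ig&&(0\le i\le5),\\
p_i&=c_{i-1}+u_i\quad(1\le i\le6),\qquad& q_i&=c_i-(-1)^ig&&(1\le i\le5).
\end{aligned}
\end{equation}
For arbitrary vectors $u_i$ and $g$, these equations imply $c_{i+1}-q_i=u_i$ and
$q_i-c_{i-1}=c_{i+1}-p_i=u_{i-1}$ for $1\le i\le5$. Hence every cable of the block is one of the nine
vectors $u_{-1},\dots,u_6,g$, up to sign.

Rotate $u_i$ at rate $\vartheta_i$ and $g$ at rate $\gamma$, so that their derivatives are
$\vartheta_i((-1)^id,a)$ and $(-\gamma,0)$. Given $\delta(p_0)$,
differentiating~\eqref{eq:tracks} yields a displacement $\delta$ of the block with
$n_e\cdot\delta_e=0$ for all its cables. For $0\le i\le 4$ it satisfies
\begin{equation}\label{eq:rates}
\begin{aligned}
\delta(p_{i+2})-\delta(p_i)&=\bigl((-1)^id(\vartheta_{i+2}-\vartheta_{i-1}),\;
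a(\vartheta_{i-1}+\vartheta_{i+2})\bigr),\\
\delta(c_0)-\delta(p_0)&=\bigl(-d(\vartheta_{-1}+\vartheta_0)-\gamma,\;
a(\vartheta_{-1}-\vartheta_0)\bigr),\\
\delta(c_6)-\delta(p_6)&=\bigl(-d(\vartheta_5+\vartheta_6)-\gamma,\;
a(\vartheta_5-\vartheta_6)\bigr).
\end{aligned}
\end{equation}
Two consecutive blocks fit together when the last vector of one equals the middle vector of the next.
We use three sets of rates. The last column gives the total weight $\omega^\rho$ of the cables of
the block that belong to each of the nine vectors.
\[
\begin{array}{c|c|c|c|c}
&\quad Z_m\quad&\quad Y\quad&D^0\text{ in block }m&\text{ weight }\\\hline
\vartheta_{-1}&1&1&-m^2&\tau_b\\
\vartheta_0&1&-1&m^2&\tau_t\\
\vartheta_1&0&-2&-m^2-m&S\\
\vartheta_2&-1&-1&m^2&S\\
\vartheta_3&-1&1&-m^2-2m&S\\
\vartheta_4&0&2&m^2+m&S\\
\vartheta_5&1&1&\;-m^2-2m-2\;&\tau_t\\
\vartheta_6&1&-1&m^2+2m&\tau_b\\
\gamma&-2d&0&-2dm&2dS
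\end{array}
\]
The displacement $Z_m$ uses its rates in block $m$ only, while $Y$ and $D^0$ use theirs in every
block. All three vanish at the leftmost joint $p_0$, and at $c_{-1},h,U,W$. The displacements $Z_m$
and $Y$ also vanish at $c_{6M+1},h',U',W'$. Substitution into~\eqref{eq:tracks}
and~\eqref{eq:rates} shows the following.
\begin{itemize}
\item $Z_m$ fixes $c_0,c_6,p_0,p_1,p_5,p_6$ in block $m$. It moves $p_2$ and $p_4$ horizontally, and
it moves $p_3$ by $(2d,0)$. So $Z_m$ is a flex.
\item In each block, $Y$ moves $c_0$ and $c_6$ by $(0,2a)$, fixes $p_0,p_3,p_6$, and moves the other
$p_i$ horizontally. The cables $(c_0,h)$ and $(c_{6M},h')$ are horizontal, so $Y$ is a flex.
\item $D^0(c_{6m})-D^0(p_{6m})=(2dm,-2am^2)$ for $0\le m\le M$, computed from either adjacent block.
The joints $p_i$ with even $i$ move horizontally. For odd $i$, the vertical component of $D^0(p_i)$
is $\Psi(ia)$, where
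\[
\Psi(x)=\min_{0\le m\le M}\,(3am^2-mx).
\]
\end{itemize}
The function $\Psi$ is concave, with corners at the abscissas $(6m+3)a$. To complete $D^0$, we give
$c_{6M+1},U',W'$ the horizontal vector $D^0(p_{6M})$, and we determine $D^0(h')$ from the equations
$n_e\cdot D^0_e=0$ for the two cables at $h'$. Then $n_e\cdot D^0_e=0$ for all cables.

\begin{lemma}\label{lem:linear}
The flexes are the linear combinations of $Z_0,\dots,Z_{M-1},Y$. The image of $R$ is the orthogonal
complement of $\omega^0$ and $\omega^{1/2}$. The nonzero singular values of $R$ are at least
$M^{-O(M)}$.
\end{lemma}
\begin{proof}
A flex vanishes at $c_{-1}$, because of the cables to $U$ and $W$. Hence it vanishes at $p_0$ and
$h$, and it is vertical at $c_0$. This leaves one parameter so far. In a block, given the values at
$p_0$ and $c_0$, the value at $c_1$ has one free parameter. Then for $i=1,\dots,5$ in turn, the value
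at $p_i$ is determined by $c_{i-1}$, that at $q_i$ by $c_{i-1}$ and $c_i$, and that at $c_{i+1}$ by
$p_i$ and $q_i$. Finally $p_6$ is determined by $c_5$. A flex also vanishes at $c_{6M+1}$ and $h'$.
So the kernel has dimension at most $M+1$, and the $M+1$ given flexes are independent.

The admissible displacements form a space of dimension $2k+(6M+1)+10M+2=28M+9$, and there are
$2(6M+1)+15M+8=27M+10$ cables. Hence the image has codimension $2$. By Lemma~\ref{lem:stress} it is
orthogonal to $\omega^0$ and $\omega^{1/2}$. These are independent, since
$\omega^0_W=0<\omega_W^{1/2}$.

The matrix of $R$ has size $O(M)$, and its entries come from a fixed finite set of real algebraic
numbers. After multiplication by a constant they are algebraic integers. The product of the nonzero
eigenvalues of $R^{\mathsf T}R$ is, up to sign, a nonzero coefficient of its characteristic
polynomial. This is an algebraic integer in a fixed number field, and its conjugates are at most
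$M^{O(M)}$ in absolute value. So the product is at least $M^{-O(M)}$. Each eigenvalue is at most
$(2M)^{O(1)}$, and the bound follows. \qed
\end{proof}

\subsection{Bending the top edge}
For odd $i$ let $\sigma_i$ be the slope of $\Psi$ at $ia$. At a corner we take the average of the
two slopes, so $\sigma_{6m+3}=-(m+\frac12)$. Define
\[
Q_\rho(\delta,\tilde\delta)=\sum_e\omega_e^\rho\,\delta_e\cdot\tilde\delta_e,\qquad
E_\rho(\delta)=Q_\rho(\delta,\delta)+4d\sum_{i\text{ odd}}\mu_i\sigma_i\,\delta^x(p_i).
\]
For displacements given by rates, the contribution of a block to $Q_\rho$ is the weighted inner
product of the rates. The table gives $Q_\rho(Z_m,Y)=0$, $Q_\rho(Z_m,Z_l)=0$ for $l\ne m$, and
\begin{equation}\label{eq:Q}
Q_\rho(Z_m,Z_m)=H_\rho:=(4+8d^3)S,\qquad Q_\rho(Z_m,D^0)=2(2m+1)\tau_b-2S+8d^3Sm .
\end{equation}
Let $H^Y_\rho=Q_\rho(Y,Y)\ge1$, and put
\[
D=D^0+\sum_mz_m^*Z_m+y^*Y,\qquad z_m^*=\frac{1-4d^3m-\frac38a^2(2m+1)}{2+4d^3},
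\]
where $y^*$ is the minimizer of $y\mapsto E_{1/4}(D^0+yY)$. We have $\|D\|=\Ot(1)$ and
$n_e\cdot D_e=0$ for all $e$. The vertical components of $D$ at the joints $p_i$ are those of $D^0$.

\begin{lemma}\label{lem:energy}
There is a number $\Lambda=\Ot(1)$ such that every flex $F=\sum_mz_mZ_m+yY$ satisfies
\[
E_\rho(D+F)-E_\rho(D)=H_\rho\sum_mz_m^2+H^Y_\rho y^2
+\bigl(\rho-\tfrac14\bigr)\Bigl(2a^2\sum_m(2m+1)z_m+\Lambda y\Bigr).
\]
\end{lemma}
\begin{proof}
The quadratic terms follow from the orthogonality relations. The coefficient of $y$ is affine in
$\rho$, and it vanishes at $\rho=\frac14$ by the choice of $y^*$. By~\eqref{eq:Q} and
$\mu_{6m+3}=\tau_b$, the coefficient of $z_m$ is
\begin{align*}
2Q_\rho(Z_m,D)+8d^2\tau_b\sigma_{6m+3}
&=4a^2(2m+1)\tau_b+4S\bigl((2+4d^3)z_m^*+4d^3m-1\bigr)\\
&=4a^2(2m+1)\bigl(\tau_b-\tfrac38S\bigr)=2a^2(2m+1)\bigl(\rho-\tfrac14\bigr).\tag*{\qed}
\end{align*}
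\end{proof}

The points $q_{6m}$ are not joints, but a cover must not have a hole there. The next lemma shows
that bending creates an overlap at these points. This is what makes the flexes $Z_m$ free.

\begin{lemma}\label{lem:overlap}
Let $F=\sum_mz_mZ_m+yY$ with all $|z_m|\le0.01$ and $y=\Ot(1)$, and let $\eps>0$ be small. Displace
the nodes by $\eps(D+F)+\Ot(\eps^2)$. Then for $0<m<M$, the point $c_{6m-1}+c_{6m+1}-p_{6m}$ is at
distance at most $1-\eps/2+\Ot(\eps^2)$ from $c_{6m}$.
\end{lemma}
\begin{proof}
By~\eqref{eq:tracks}, the vector from this point to $c_{6m}$ is $g-u_0+\bar u_6$, where $g$ and
$u_0$ belong to block $m$ and $\bar u_6$ belongs to block $m-1$. It equals $(0,1)$ before the
displacement. Under $D+F$ its vertical component decreases at the rate
\[
a(\vartheta_0-\bar\vartheta_6)=a\,(1+z_m^*-z_{m-1}^*+z_m-z_{m-1}).
\]
Since $1+z_m^*-z_{m-1}^*=(1-\frac38a^2)/(1+2d^3)>0.62$, this rate exceeds $\frac12$. \qed
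\end{proof}

\section{The Reduction}\label{sec:reduction}
Fix an instance of \textsc{$M$-Sum}. Let $\chi=\Xi^{-C}$ and $\eps=\chi^7$, where $C$ is a
sufficiently large integer constant. The exponents hidden in $\Ot(\cdot)$ do not depend on $C$.

\subsection{The polygon}
Let $\kappa=6d^2/H_{1/4}$. For $0\le m<M$ put
\[
\xi_m=D^x(p_{6m+3}),\qquad X_m=(6m+3)a+\eps\xi_m,\qquad K_m=(m+1)|\xi_m|+d\kappa+1 .
\]
The polygon $P$ is bounded from below by the line $y=0$, and from above by two kinds of lines.
\begin{itemize}
\item For $0\le m\le M$, \emph{main line} $m$ is $y=w+\eps(3am^2-mx)$.
\item For $0\le m<M$ and $\alpha\in I_m$, let $v=\chi^2\alpha/(2m+1)$. The \emph{choice line}
$(m,\alpha)$ is
\[
y=w+\eps\Psi((6m+3)a)+\eps(\sigma_{6m+3}+v)(x-X_m)+\eps^2(d\kappa v^2-K_m).
\]
\end{itemize}
On the right, $P$ is bounded by the lines $U'W'$ and $W'h'$, taken after these three points have been
displaced by $\eps D$. On the left it is bounded by the lines $UW$ and $Wh$, taken after $U$ and $W$
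have been displaced by $\eps^2G(U)$ and $\eps^2G(W)$. Here $G(U)$ is horizontal, $G(W)$ is parallel
to $WV$, and for all $\rho$
\begin{equation}\label{eq:tune}
2f_U\cdot G(U)+2f_W\cdot G(W)=-E_\rho(D)+4d\tau_b\sum_m(\sigma_{6m+3}\xi_m+K_m).
\end{equation}
Such vectors exist and have length $\Ot(1)$. Indeed, the right side is affine in $\rho$, the
functions $\omega_U^\rho$ and $\omega_W^\rho$ form a basis of the affine functions of $\rho$, and
neither prescribed direction is perpendicular to its cable.

The polygon $P$ is convex, has at most $\sum_m|I_m|+M+6$ vertices, and is within Hausdorff distance
$\Ot(\eps)$ of $P_0$. Its \emph{roof}, the lower envelope of the main and choice lines, has slopes
$\Ot(\eps)$ and height $w+\eps\Psi(x)+\Ot(\eps^2)$. For $i\equiv\pm1\pmod6$, the roof is a main line
within horizontal distance $\frac12$ of $ia$. Within the same distance of $(6m+3)a$, it is formed by
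main lines $m$ and $m+1$ and the choice lines of block $m$. At $x=X_m+\eps t$, each of these lines
has height
\begin{equation}\label{eq:height}
w+\eps\Psi((6m+3)a)+\eps^2\bigl((\sigma_{6m+3}+v)t+d\kappa v^2-K_m+\psi\bigr).
\end{equation}
For a choice line, $\psi=0$. For the two main lines, $v=\pm\frac12$ and
$\psi=K_m-d\kappa v^2+(\sigma_{6m+3}+v)\xi_m\ge1$.

Select one of these lines for each $m$, with parameters $v_m$ and $\psi_m$, and take a flex
$F=\sum_m z_mZ_m+yY$. For odd $i$ define
\[
\zeta_i=\begin{cases}\sigma_i\,(D+F)^x(p_i)& \text{if } i\equiv\pm1\pmod 6,\\
2d(\sigma_i+v_m)z_m+d\kappa v_m^2-K_m+\psi_m\quad& \text{if } i=6m+3.\end{cases}
\]
At the abscissa $ia+\eps(D+F)^x(p_i)$, the relevant main line or the selected line has height
$w+\eps\Psi(ia)+\eps^2\zeta_i$. The weighted sum of the second-order changes in the squared cable
lengths will be
\[
\Gamma_\rho=Q_\rho(D+F,D+F)+4d\sum_{i\text{ odd}}\mu_i\zeta_i+2f_U\cdot G(U)+2f_W\cdot G(W).
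\]

\begin{lemma}\label{lem:gamma}
We have $\Gamma_\rho=\Gamma_{1/4}+(\rho-\frac14)\Gamma'$, where
\begin{align*}
\Gamma_{1/4}&=H_{1/4}\sum_m(z_m+\kappa v_m)^2+H^Y_{1/4}\,y^2+6d\sum_m\psi_m,\\
\Gamma'&=2a^2\sum_m(2m+1)z_m+\Lambda y+8d\sum_m\psi_m+\Gamma'',
\end{align*}
and $\Gamma''$ is a quadratic form in $y$ and the $z_m,v_m$ with coefficients $\Ot(1)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:tune},
\[
\Gamma_\rho=E_\rho(D+F)-E_\rho(D)+4d\tau_b\sum_m\bigl(2dv_mz_m+d\kappa v_m^2+\psi_m\bigr).
\]
Now apply Lemma~\ref{lem:energy}. At $\rho=\frac14$ we have $4d^2\tau_b=6d^2=\kappa H_{1/4}$, which
completes the squares. \qed
\end{proof}

\subsection{From a cover to a solution}
\begin{lemma}\label{lem:sound}
If $k$ disks of radius $\sqrt{1+\eps^2\chi^5}$ cover $P$, then the instance has a solution.
\end{lemma}
\begin{proof}
The concentric disks of radius $1+\Ot(\eps)$ cover $P_0$. By Theorem~\ref{thm:rigid}, the centers
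are within $\Ot(\sqrt\eps)$ of the standard centers. So a small neighborhood of each standard joint,
of constant radius, meets only the disks to which that joint has cables.

We choose a new joint in each of these neighborhoods. For $U,W,U',W'$ we take the corresponding
vertices of $P$. Near $p_i$, $h$ or $h'$, a short arc of the boundary of $P$ is covered by two disks
and by neither alone, so it contains a point of both; we take that point. Near $q_i$ we take the
crossing of circles $i-1$ and $i+1$. It is a limit of points of $P$ outside these two disks, so it
lies in disk $i$. Write the displacement from the standard nodes to the new ones as $\eps D+\delta$.
By~\eqref{eq:length}, every cable satisfies
\begin{equation}\label{eq:cable}
2\,n_e\cdot\delta_e+|\eps D_e+\delta_e|^2\le\eps^2\chi^5 .
\end{equation}

By the construction of $P$, the displacement $\delta$ is nearly admissible. It equals $\eps^2G$ at
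$U$ and $W$, and it vanishes at $U'$ and $W'$. It is horizontal at $p_i$ for even $i$, and it is
parallel to $WV$ at $h$. The component of $\delta(h')$ normal to $W'V'$ is
$\Ot(\eps|\delta(h')|)$. For odd $i$ we have $\delta^y(p_i)=\Ot(\eps\|\delta\|+\eps^2)$.
Lemma~\ref{lem:stress} therefore gives
\begin{equation}\label{eq:virtual}
\sum_e\omega_e^{1/4}\,n_e\cdot\delta_e=\Ot(\eps\|\delta\|+\eps^2).
\end{equation}
Sum~\eqref{eq:cable} with the weights $\omega^{1/4}$. These weights are bounded below, the cable
graph is connected, and $\delta(U')=0$. Hence $\|\delta\|^2=\Ot(\eps\|\delta\|+\eps^2)$, that is,
$\|\delta\|=\Ot(\eps)$.

Each term $n_e\cdot\delta_e$ is at most $\eps^2\chi^5$ by~\eqref{eq:cable}, and
by~\eqref{eq:virtual} their weighted sum is $\Ot(\eps^2)$. So each term is $\Ot(\eps^2)$. Moreover,
$\delta$ is within $\Ot(\eps^2)$ of an admissible displacement. By Lemma~\ref{lem:linear},
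\[
\delta=\eps F+\Ot(\eps^2)\quad\text{for a flex } F=\sum_mz_mZ_m+yY\text{ with }z_m,y=\Ot(1).
\]
For each $m$ select a bounding line of $P$ through the new joint $p_{6m+3}$. Then
$\delta^y(p_i)=\eps^2\zeta_i+\Ot(\eps^3)$ for all odd $i$. Since $F(h')=0$, we also have
$f_{h'}\cdot\delta(h')=\Ot(\eps^3)$. Sum~\eqref{eq:cable} with the weights $\omega^\rho$, apply
Lemma~\ref{lem:stress}, and divide by $\eps^2$. This shows that $\Gamma_\rho\le\Ot(\chi^5)$ for
$\rho=0$ and for $\rho=\frac12$. Equivalently,
\[
\Gamma_{1/4}+\tfrac14|\Gamma'|\le\Ot(\chi^5).
\]
All terms of $\Gamma_{1/4}$ in Lemma~\ref{lem:gamma} are nonnegative. Hence every $\psi_m$ is zero,
so the selected lines are choice lines $(m,\alpha_m)$. Also, $y$ and all $z_m+\kappa v_m$ are
$\Ot(\chi^{5/2})$, and $\Gamma'=\Ot(\chi^5)$. Substituting $v_m=\chi^2\alpha_m/(2m+1)$, we get
\[
\Gamma'=-2a^2\kappa\,\chi^2\sum_m\alpha_m+\Ot(\chi^{5/2}).
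\]
Thus $|\sum_m\alpha_m|=\Ot(\chi^{1/2})<1$, and the sum is zero because it is an integer. \qed
\end{proof}

\subsection{From a solution to a cover}
\begin{lemma}\label{lem:complete}
If the instance has a solution, then $k$ disks of radius $1+\Ot(\eps^2\chi^6)$ cover $P$.
\end{lemma}
\begin{proof}
Select the choice lines $(m,\alpha_m)$ of a solution, and let $\widetilde P\supseteq P$ be the
polygon obtained by dropping all other choice lines. We cover $\widetilde P$.

For $y=0$ and $z_m=-\kappa v_m$, Lemma~\ref{lem:gamma} gives $\Gamma_{1/4}=0$ and
$\Gamma'=\Gamma''=\Ot(\chi^4)$. Subtract $\Gamma'/(2a^2)$ from $z_0$. Afterwards
$\Gamma_{1/4}=\Ot(\chi^8)$ and $\Gamma'=\Ot(\chi^6)$. Let $F$ be the resulting flex. All its
coefficients are $\Ot(\chi^2)$.

Extend $G$ to a displacement by setting $G(p_i)=(0,\zeta_i)$ for odd $i$, and $G=0$ at all other
nodes except $U$ and $W$. By Lemma~\ref{lem:stress}, the vector with entries
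$2n_e\cdot G_e+|(D+F)_e|^2$ has inner product $\Gamma_\rho=\Ot(\chi^6)$ with $\omega^\rho$. By
Lemma~\ref{lem:linear} it is therefore within $\Ot(\chi^6)$ of the image of $R$, and there is an
admissible displacement $G'$ with $\|G'\|=\Ot(1)$ and
\[
2n_e\cdot(G+G')_e+|(D+F)_e|^2=\Ot(\chi^6)\qquad\text{for all } e .
\]
Displace the nodes by $\eps(D+F)+\eps^2(G+G')$. By~\eqref{eq:length}, all cables now have length
$1+\Ot(\eps^2\chi^6)$. The joints $U,W,U',W'$ are vertices of $\widetilde P$, and $h$ and the $p_i$
with even $i$ lie on its boundary. The joint $h'$ and the $p_i$ with odd $i$ are within
$\Ot(\eps^3)$ of the boundary, and we move them onto it. For $i=6m+3$ this uses~\eqref{eq:height}
with $t=2dz_m=\Ot(\chi^2)$: since $\psi\ge1$ for the main lines, the selected line is the lowest one
there. Take disks around the displaced centers with radius $r\ge1$, $r=1+\Ot(\eps^2\chi^6)$, at
least the length of every cable.

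It remains to check that these disks cover $\widetilde P$. For $0<m<M$ let
$q_{6m}=c_{6m-1}+c_{6m+1}-p_{6m}$, with the displaced nodes. This point lies in disks $6m\pm1$
because $p_{6m}$ does, and it lies in disk $6m$ by Lemma~\ref{lem:overlap}. Let $q_0=(0.1,0.75)$,
which is within distance $0.95$ of $c_{-1}$, $c_0$ and $c_1$, and let $q_{6M}$ be its mirror image.
Write $p_{-1}=h$ and $p_{6M+1}=h'$.

For $0\le i\le6M$, form a closed curve from the boundary arc between $p_{i-1}$ and $p_{i+1}$ and the
polygonal path $p_{i+1}q_{i+1}q_iq_{i-1}p_{i-1}$, omitting $q_{-1}$ and $q_{6M+1}$. For $i=-1$, use
the boundary arc $hWUp_0$ and the path $p_0q_0h$, and do the same at the right end. Curve $i$ lies in
disk $i$. For the straight parts this follows from convexity; note that the two upper corners near
$V$ and $V'$ are within distance $0.9$ of $c_0$ and $c_{6M}$. Along an arc of the roof, the slopes
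are $\Ot(\eps)$. So the distance from $c_i$ decreases for $x<x(c_i)-0.1$, increases for
$x>x(c_i)+0.1$, and is less than $1$ in between. Hence the arc lies in the disk, because its
endpoints do.

Orient all boundary arcs counterclockwise. Every other segment is then traversed once in each
direction, so the curves add up to the boundary of $\widetilde P$. An interior point of
$\widetilde P$ therefore lies on some curve or has nonzero winding number with respect to some
curve. In both cases it lies in the corresponding disk. \qed
\end{proof}

\subsection{Complexity of the problem}
\begin{theorem}\label{thm:reduction}
Given an instance of \textsc{$M$-Sum}, one can compute in polynomial time a convex polygon with at
most $\sum_m|I_m|+M+6$ vertices and a radius $r$ such that $6M+3$ disks of radius $r$ cover the
polygon if and only if the instance has a solution. The radius and the coordinates are rational
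numbers with $O(\log (2N)+M\log M)$ bits.
\end{theorem}
\begin{proof}
The lines bounding $P$ have coefficients in a fixed real number field, and they can be computed in
polynomial time. Round each vertex of $P$ to a rational point within distance $\eps^3$, and take the
convex hull. This changes the optimal radius by at most $\eps^3=\eps^2\chi^7$. By
Lemmas~\ref{lem:sound} and~\ref{lem:complete}, $r=1+\eps^2\chi^5/4$ separates the two cases. \qed
\end{proof}

\begin{theorem}\label{thm:main}
Consider the problem of deciding whether $k$ disks of radius $r$ cover a convex polygon with $n$
vertices, where $r$ and the coordinates are rational numbers with at most $\beta$ bits.
\begin{enumerate}
\item The problem is NP-hard, even if $k$ is given in unary.
\item It is W[1]-hard with respect to $k$.
\item Under ETH there is a constant $c>0$ such that, for every sufficiently large fixed
$k\equiv3\pmod6$, it cannot be solved in $n^{ck}\beta^{O(1)}$ time. In particular, it cannot be
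solved in $f(k)\,n^{o(k)}\beta^{O(1)}$ time for any function $f$.
\item It can be solved in $(n+k)^{O(k)}\beta^{O(1)}$ time.
\end{enumerate}
\end{theorem}
\begin{proof}
The first three parts combine Theorem~\ref{thm:reduction} with standard facts about
\textsc{$M$-Sum}~\cite{AbboudLewiWilliams,PatrascuWilliams}, which we recall.

(1) \textsc{Partition} for the numbers $t_0,\dots,t_{M-1}$ is the instance $I_m=\{t_m,-t_m\}$.

(2) Take an instance of \textsc{Multicolored Clique} with $j$ colors and vertices $1,\dots,n_0$. Use
base $n_0+1$, with one digit for each ordered pair of distinct colors. Form one set for each color
and one for each unordered pair of colors. A vertex $u$ of color $i$ gives the number with $u$ in all
digits $(i,\cdot)$. An edge $uu'$ with colors $i,i'$ gives the number with $-u$ in digit $(i,i')$ and
$-u'$ in digit $(i',i)$. Zero sums correspond to multicolored cliques, and $M=j+\binom j2$.

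(3) By the sparsification lemma~\cite{IPZ} and the textbook reduction from 3-SAT, ETH gives a
constant $c_0>0$ such that \textsc{Subset Sum} with $j$ numbers of $O(j)$ bits cannot be solved in
$O(2^{c_0j})$ time. Fix $M$. Split the numbers into $M$ groups of nearly equal size, let $I_m$ be the
set of subset sums of group $m$, and subtract the target from the elements of $I_0$. In
$2^{O(j/M)}$ time we obtain a polygon with $n=O(2^{j/M})$ and $\beta=O(j)$. Since $k\le9M$, an
$n^{ck}\beta^{O(1)}$-time algorithm would decide it in $2^{9cj}j^{O(1)}$ time. For $c=c_0/10$ and
large $M$, this is a contradiction.

(4) The question is a first-order sentence over the reals. It has a block of $2k$ existential
variables for the centers, a block of two universal variables for a point, and $n+k$ polynomials of
degree at most $2$. A sentence with two blocks of sizes $k_1,k_2$ and $m\ge2$ polynomials of bounded
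degree with $\beta$-bit coefficients can be decided in $m^{O(k_1k_2)}\beta^{O(1)}$
time~\cite{BasuPollackRoy}. \qed
\end{proof}

After scaling by $1/r$, part~(1) also shows that it is NP-hard to cover a convex polygon by the
minimum number of unit disks. The construction gives an unconditional bound as well.

\begin{theorem}\label{thm:nlogn}
In the algebraic computation tree model, deciding whether $21$ disks of a given radius cover a convex
polygon requires $\Omega(n\log n)$ time, even if its $n$ vertices are given in order.
\end{theorem}
\begin{proof}
Let $M=3$ and $N=2j^2$. Let $I_0=\{0,2,\dots,2(j-1)\}$ and $I_1=\{0,2j,\dots,2j(j-1)\}$, so that
$I_0+I_1$ consists of all even integers in $[0,2j^2)$. Let $I_2=\{-t_1,\dots,-t_j\}$ for real inputs
$0<t_1<\dots<t_j<2j^2$. The definition of $P$ and Lemma~\ref{lem:complete} do not use integrality.
By~\eqref{eq:height}, the choice lines of a block are tangent to a common concave parabola that lies
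below the two adjacent main lines. So each of them contributes an edge, in order of slope, and the
$O(j)$ vertices of $P$ can be listed in order with $O(j)$ operations.

Take $r=1+\eps^2\chi^5/4$. The polygon can be covered if some $t_i$ is an even integer, and it cannot
be covered if all $t_i$ are odd integers. Hence the $\binom{j^2}{j}$ inputs consisting of odd
integers lie in different connected components of the set of negative inputs. By Ben-Or's
theorem~\cite{BenOr}, a tree that decides a subset of $\mathbb R^j$ with $J$ components has depth
$\Omega(\log J)-O(j)$. This is $\Omega(j\log j)$. \qed
\end{proof}

\section{Conclusions}
Covering a convex polygon by $k$ congruent disks is NP-hard, and under ETH the best possible exponent
of $n$ is linear in $k$. Our polygons are exponentially close to a hexagon, and the reduction needs
coordinates with polynomially many bits. It therefore does not prove strong NP-hardness, and it does
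not exclude a fully polynomial approximation scheme. A proof of strong hardness along these lines
would seem to need an analogue of Theorem~\ref{thm:rigid} for covers with many rows. Our lower bounds
also say nothing about very small $k$, such as the case $k=2$ raised in~\cite{ChoiJeongAhn}. It
would be interesting to know the smallest $k$ for which near-linear time is impossible.

\begin{thebibliography}{99}
\bibitem{AbboudLewiWilliams}
Abboud, A., Lewi, K., Williams, R.: Losing weight by gaining edges. In: Proc. ESA 2014, pp. 1--12
(2014)

\bibitem{AbrahamsenStade}
Abrahamsen, M., Stade, J.: Hardness of packing, covering and partitioning simple polygons with unit
squares. In: Proc. FOCS 2024. arXiv:2404.09835 (2024)

\bibitem{AgarwalProcopiuc}
Agarwal, P.K., Procopiuc, C.M.: Exact and approximation algorithms for clustering. Algorithmica
\textbf{33}(2), 201--226 (2002)

\bibitem{Basappa}
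Basappa, M., Jallu, R.K., Das, G.K.: Constrained $k$-center problem on a convex polygon.
International Journal of Foundations of Computer Science \textbf{31}(2), 275--291 (2020)

\bibitem{BasuPollackRoy}
Basu, S., Pollack, R., Roy, M.F.: On the combinatorial and algebraic complexity of quantifier
elimination. Journal of the ACM \textbf{43}(6), 1002--1045 (1996)

\bibitem{BenOr}
Ben-Or, M.: Lower bounds for algebraic computation trees. In: Proc. STOC 1983, pp. 80--86 (1983)

\bibitem{Blank}
Blank, L., Bringmann, K., Chalermsook, P., Karthik C.~S., Kolbe, B., Le, H., van Wordragen, G.:
Fine-grained complexity of continuous Euclidean $k$-center. arXiv:2603.28265 (2026)

\bibitem{Cho}
Cho, K., Oh, E., Wang, H., Xue, J.: Optimal algorithm for the planar two-center problem. TheoretiCS
\textbf{3}, Article 23 (2024)

\bibitem{ChoiJeongAhn}
Choi, J., Jeong, D., Ahn, H.K.: Covering convex polygons by two congruent disks. In: Proc. IWOCA
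2021. arXiv:2105.02483 (2021)

\bibitem{ChoiLeeAhn}
Choi, J., Lee, J., Ahn, H.K.: Efficient $k$-center algorithms for planar points in convex position.
In: Proc. WADS 2023 (2023)

\bibitem{Connelly}
Connelly, R.: Rigidity and energy. Inventiones Mathematicae \textbf{66}, 11--33 (1982)

\bibitem{ConnellyWhiteley}
Connelly, R., Whiteley, W.: Second-order rigidity and prestress stability for tensegrity frameworks.
SIAM Journal on Discrete Mathematics \textbf{9}(3), 453--491 (1996)

\bibitem{Das}
Das, G.K., Roy, S., Das, S., Nandy, S.C.: Variations of base-station placement problem on the
boundary of a convex region. International Journal of Foundations of Computer Science
\textbf{19}(2), 405--427 (2008)

\bibitem{FejesToth}
Fejes T\'oth, G.: Thinnest covering of a circle by eight, nine, or ten congruent circles. In:
Combinatorial and Computational Geometry, MSRI Publications, vol.~52 (2005)

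\bibitem{FengYu}
Feng, S.W., Yu, J.: Optimally guarding perimeters and regions with mobile range sensors. In: Proc.
Robotics: Science and Systems (2020)

\bibitem{Fowler}
Fowler, R.J., Paterson, M.S., Tanimoto, S.L.: Optimal packing and covering in the plane are
NP-complete. Information Processing Letters \textbf{12}(3), 133--137 (1981)

\bibitem{Gul}
Gul, S., Cohen, R., Haber, S.: Efficient covering of convex domains by congruent discs.
arXiv:2108.00707 (2021)

\bibitem{HeppesMelissen}
Heppes, A., Melissen, H.: Covering a rectangle with equal circles. Periodica Mathematica Hungarica
\textbf{34}, 65--81 (1997)

\bibitem{Hwang}
Hwang, R.Z., Lee, R.C.T., Chang, R.C.: The slab dividing approach to solve the Euclidean $P$-center
problem. Algorithmica \textbf{9}(1), 1--22 (1993)

\bibitem{IPZ}
Impagliazzo, R., Paturi, R., Zane, F.: Which problems have strongly exponential complexity? Journal
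of Computer and System Sciences \textbf{63}(4), 512--530 (2001)

\bibitem{KenyonSchlenker}
Kenyon, R., Schlenker, J.M.: Rhombic embeddings of planar quad-graphs. Transactions of the American
Mathematical Society \textbf{357}(9), 3443--3458 (2005)

\bibitem{KimShin}
Kim, S.K., Shin, C.S.: Efficient algorithms for two-center problems for a convex polygon. In: Proc.
COCOON 2000, pp. 299--309 (2000)

\bibitem{MegiddoSupowit}
Megiddo, N., Supowit, K.J.: On the complexity of some common geometric location problems. SIAM
Journal on Computing \textbf{13}(1), 182--196 (1984)

\bibitem{PatrascuWilliams}
P\u{a}tra\c{s}cu, M., Williams, R.: On the possibility of faster SAT algorithms. In: Proc. SODA 2010,
pp. 1065--1075 (2010)

\bibitem{Shin}
Shin, C.S., Kim, J.H., Kim, S.K., Chwa, K.Y.: Two-center problems for a convex polygon. In: Proc. ESA
1998, pp. 199--210 (1998)

\bibitem{Tarnai}
Tarnai, T., G\'asp\'ar, Z.: Covering a square by equal circles. Elemente der Mathematik \textbf{50},
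167--170 (1995)

\bibitem{Vigan}
Vigan, I.: Packing and covering a polygon with geodesic disks. arXiv:1311.6033 (2013)
\end{thebibliography}
\end{document}
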